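\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\def\a{\alpha}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\d{\delta}
\def\e{\varepsilon}
\def\t{\theta}
\def\f{\varphi}
\def\s{\sigma}
\def\D{\Delta}
\def\E{\mathcal{E}}

\begin{document}

\title[MIXED NORM EMBEDDINGS]{Mixed norm embeddings of the Sobolev space
$W_1^1(\R^2)$: a counterexample and sharp estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kolyada's embedding of $W_p^1(\R^n)$ into a Besov space with mixed norm
fails in the case $n=2$, $p=1$, which he left open. We characterize all weights for which
the corresponding inequality is true, and we find its optimal rearrangement invariant
domain. As an application, we prove that the planar Oberlin type estimate on squares fails by exactly
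a double logarithm of the number of scales.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a limiting case in the embedding theory of Sobolev spaces.

Let $W_p^1(\R^n)$ be the space of functions which belong to $L^p(\R^n)$ together with
their weak derivatives $D_1f,\dots,D_nf$. We write $\D_j(h)f(x)=f(x+he_j)-f(x)$ and
$q'=q/(q-1)$. The quasinorm in $L^{q,\nu}[L^r]_j$ is the Lorentz
$L^{q,\nu}(\R^{n-1})$-quasinorm of the function which results from taking the
$L^r(\R)$-norm in the variable $x_j$.

Let $n\ge2$, $1\le p<t<\infty$, and $s=1-n(1/p-1/t)>0$. Then
\begin{equation}\label{classical}
\sum_{j=1}^n\left(\int_0^\infty\big(h^{-s}\|\D_j(h)f\|_t\big)^p\frac{dh}{h}\right)^{1/p}
\le c\|\nabla f\|_p,\qquad f\in W_p^1(\R^n).
\end{equation}
This is due to Herz \cite{Herz} for $p>1$ and to Kolyada \cite{K88} for $p=1$.
Later Kolyada \cite[Theorem 1.3]{K} found a stronger inequality, in which the
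integrability exponent is not raised in the direction of the difference.

\begin{teo}[Kolyada]\label{Kol}
Let $n\ge2$, $1\le p<q<\infty$, and $\a=1-(n-1)(1/p-1/q)>0$. Assume that
$(n,p)\ne(2,1)$. Then every $f\in W_p^1(\R^n)$ satisfies
\begin{equation}\label{kol}
\sum_{j=1}^n\left(\int_0^\infty
\big(h^{-\a}\|\D_j(h)f\|_{L^{q,p}[L^p]_j}\big)^p\frac{dh}{h}\right)^{1/p}
\le c\|\nabla f\|_p .
\end{equation}
\end{teo}

For $n=2$, $p=1$ he proved (\ref{kol}) with the Hardy space norms $\|D_jf\|_{H^1}$ on the right
\cite[Theorem 1.4]{K}, and he asked whether the $L^1$-norms suffice. Limiting $L^1$-embeddings
have since been extended to very general constraints and to anisotropic spaces by
Stolyarov \cite{S22}, \cite{S26}. The latter work includes mixed norm targets, but with all
exponents greater than 1. We know of no earlier answer to Kolyada's question.

We show that {\it the answer is negative}, for all $q$ and even for the weak Lorentz norm.

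\begin{teo}\label{Counter}
There is a continuous function $f\in W_1^1(\R^2)$ with compact support such that
$$
\int_0^1 h^{-1/q}\|\D_2(h)f\|_{L^{q,\infty}[L^1]_2}\frac{dh}{h}=\infty
\qquad\text{for all } 1<q<\infty .
$$
\end{teo}

One may then ask which measures can stand in place of $dh/h$. Our main result describes
all of them, and gives the best constant up to equivalence.

\begin{teo}\label{Main}
Let $1<q<\infty$ and $0<\nu\le\infty$. Let $\mu$ be a locally finite nonnegative Borel measure on
$(0,\infty)$, and set $w_k=\mu\big((2^{-k-1},2^{-k}]\big)$, $k\in\Z$. Denote by
$C(\mu)\in[0,\infty]$ the least constant in the inequality
\begin{equation}\label{main1}
\int_0^\infty h^{-1/q}\|\D_2(h)f\|_{L^{q,\nu}[L^1]_2}\,d\mu(h)\le C(\mu)\|\nabla f\|_1,
\qquad f\in W_1^1(\R^2).
\end{equation}
Then
\begin{equation}\label{main2}
C(\mu)\asymp\sup_{N\in\N}\ \sup_{k_1<\dots<k_N}
\left(\sum_{i=1}^N\frac{w_{k_i}^{q'}}{i}\right)^{1/q'},
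\end{equation}
with constants depending only on $q$ and $\nu$.
\end{teo}

The right-hand side of (\ref{main2}) is the norm of a Garling sequence space over $\Z$ (see
\cite{Gar}, \cite{AAW}). It depends on the order of the numbers $w_k$, and not only on their
rearrangement. For this reason small and large values of $h$ behave differently.

\begin{cor}\label{Logs}
Let $1<q<\infty$, $0<\nu\le\infty$, $\gamma>0$, and $d\mu=W(h)\,dh/h$.

{\rm(i)} If $W=\chi_{(a,b)}$, where $0<16a\le b<\infty$, then
$C(\mu)\asymp(\log\log(b/a))^{1/q'}$.

{\rm(ii)} If $W(h)=(\log\log(1/h))^{-\gamma}\chi_{(0,1/16)}(h)$, then $C(\mu)<\infty$
if and only if $\gamma>1/q'$.

{\rm(iii)} If $W(h)=(\log\log h)^{-\gamma}\chi_{(16,\infty)}(h)$, then $C(\mu)<\infty$
if and only if $\gamma\ge1/q'$.
\end{cor}

These results lead to the following complete form of Theorem \ref{Kol}.

\begin{teo}\label{Range}
Let $n\ge2$, $1\le p<q<\infty$, $p\le r<\infty$, $0<\nu\le\infty$, $0<\t<\infty$, and
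$$
\a=1-(n-1)(1/p-1/q)-(1/p-1/r)>0.
$$
Consider the inequality
\begin{equation}\label{range}
\sum_{j=1}^n\left(\int_0^\infty
\big(h^{-\a}\|\D_j(h)f\|_{L^{q,\nu}[L^r]_j}\big)^\t\frac{dh}{h}\right)^{1/\t}
\le c\|\nabla f\|_p
\end{equation}
on $W_p^1(\R^n)$. If $n=2$ and $p=r=1$, it holds if and only if $\t>1$.
In all other cases it holds if and only if $\t\ge p$.
\end{teo}

The new content of this theorem is the exceptional case. The other cases are derived from
(\ref{classical}) and (\ref{kol}) by standard arguments.

Next, we keep the left-hand side of (\ref{kol}) and ask how much integrability of the
gradient it requires. Let $Q=(0,1)^2$, and set
$$
B_q(f)=\int_0^\infty h^{-1/q}\|\D_2(h)f\|_{L^{q,1}[L^1]_2}\frac{dh}{h}.
$$
For functions supported in $Q$, the Hardy space result of \cite{K} gives the
sufficient condition $\nabla f\in L\log L$. The exact condition is much weaker. Denote by
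$\Lambda_q$ the space $L(\log\log L)^{1/q'}(Q)$ with the norm
$$
\|g\|_{\Lambda_q}=\int_0^1g^*(t)\left(\log\log\frac{16}{t}\right)^{1/q'}dt,
$$
where $g^*$ is the nonincreasing rearrangement of $|g|$.

\begin{teo}\label{Domain}
Let $1<q<\infty$. If $f\in W_1^1(\R^2)$ vanishes outside $Q$, then
\begin{equation}\label{domain}
B_q(f)\le c\|\nabla f\|_{\Lambda_q}.
\end{equation}
Conversely, if $X$ is a rearrangement invariant Banach function space over $Q$ and
$B_q(f)\le c\|\nabla f\|_X$ for all $f\in C_0^\infty(Q)$, then $X\subset\Lambda_q$.
\end{teo}

Finally, we turn to Fourier transforms. For $f\in L^1(\R^2)$ and $k\in\Z$ set
$$
\Phi_k(f)=\sup_{2^k\le|\eta|\le2^{k+1}}\int_{-2^k}^{2^k}|\widehat f(\xi,\eta)|\,d\xi .
$$
If the supremum is replaced by the mean value, then the sum over $k$ is at most
$c\|\nabla f\|_1$, by the Hardy type inequality of Bourgain \cite{Bour} and Pe\l czy\'nski and
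Wojciechowski \cite{PW}. For $n\ge3$ the analogous estimate with the supremum is the
Oberlin type inequality on cubes \cite[Corollary 6.6]{K}. It does not extend to the plane.

\begin{teo}\label{Fourier}
For $N\ge16$, the least constant in the inequality
$$
\sum_{k=1}^N\Phi_k(f)\le C_N\|\nabla f\|_1,\qquad f\in W_1^1(\R^2),
$$
satisfies $C_N\asymp\log\log N$.
\end{teo}

Our example uses the flatness of the sides of a square. The question on circles, which was also
raised in \cite{K}, is not considered here.

Section 2 collects notation and a combinatorial lemma. The upper estimate in
Theorem \ref{Main} is obtained in Section 3. In Section 4 we construct the examples which give
the lower estimate and Theorem \ref{Counter}. Theorems \ref{Range}, \ref{Domain}, and
\ref{Fourier} are proved in Sections 5, 6, and 7, respectively.

\section{Notation and auxiliary results}

We use the Lorentz quasinorms
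$$
\|\f\|_{q,\nu}=\left(\int_0^\infty\big(t^{1/q}\f^*(t)\big)^\nu\frac{dt}{t}\right)^{1/\nu},
\qquad \|\f\|_{q,\infty}=\sup_{t>0}t^{1/q}\f^*(t),
$$
and we write $\f^{**}(t)=t^{-1}\int_0^t\f^*(u)\,du$. Recall that
$\|\f\|_{q,\nu_2}\le c\|\f\|_{q,\nu_1}$ for $\nu_1\le\nu_2$ \cite[Ch. 4]{BS}.
Let $q_0<q<q_1$ and $1/q_0+1/q_1=2/q$. Since $\f^*(t)$ does not exceed the smaller of
$t^{-1/q_0}\|\f\|_{q_0}$ and $t^{-1/q_1}\|\f\|_{q_1}$, we have
\begin{equation}\label{lorentz}
\|\f\|_{q,\nu}\le c\|\f\|_{q_0}^{1/2}\|\f\|_{q_1}^{1/2},\qquad 0<\nu\le\infty .
\end{equation}

Points of the plane are denoted by $(x,y)$. Except in Section 5, the interior norm is
taken in $y$, and we omit the subscript in $L^{q,\nu}[L^1]_2$. If $f\in W_1^1(\R^2)$, then
$\int|f(x,y)|\,dy\le\|D_1f\|_1$ for almost all $x$. Hence
\begin{equation}\label{elem}
\|f\|_{L^q[L^1]}\le\|f\|_1^{1/q}\|D_1f\|_1^{1/q'},\qquad 1\le q\le\infty .
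\end{equation}

For a nonnegative sequence $v=\{v_k\}_{k\in\Z}$ put
$$
G(v)=\sup_{N\in\N}\ \sup_{k_1<\dots<k_N}\sum_{i=1}^N\frac{v_{k_i}}{i}.
$$
This functional is homogeneous, monotone, countably subadditive, and invariant under shifts.
It does not increase when we pass to a subsequence. Moreover, $\sup_kv_k\le G(v)$, and
\begin{equation}\label{harmonic}
G(\chi_A)=1+\frac12+\dots+\frac1N\qquad\text{if $A\subset\Z$ has $N$ elements.}
\end{equation}

The next lemma is the place where $G$ enters the upper estimate. It may be viewed as a
weighted form of a familiar counting principle: if a unit mass is broken up by $N$ successive
splittings of one piece into two, then the masses of the smaller parts add up to $O(\log N)$.

\begin{lem}\label{Array}
Let the numbers $M_j(k)\in[0,1]$ $(j\ge0$, $k\in\Z)$ be nondecreasing in $j$ and
nonincreasing in $k$. For $s\in\N$ set
$$
\E_s=\{(j,k): M_j(k)-M_j(k+s)\ge2^{-j}\}.
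$$
Then for every nonnegative sequence $v$
$$
\sum_{(j,k)\in\E_s}2^{-j}v_k\le c\,s\,G(v),
$$
where $c$ is an absolute constant.
\end{lem}

\begin{proof}
Treating each residue class of $k$ modulo $s$ separately, we may assume that $s=1$.
For $(j,k)\in\E_1$ let
$$
U_{j,k}=[1-M_j(k),\,1-M_j(k)+2^{-j})\subset[1-M_j(k),\,1-M_j(k+1)).
$$
For a fixed $j$ these are disjoint subintervals of $[0,1)$. Further,
\begin{equation}\label{order}
u\in U_{j,k},\quad u'\in U_{j',k'},\quad j\le j',\quad u\le u'
\quad\Longrightarrow\quad k\le k'.
\end{equation}
Indeed, if $k'+1\le k$, then $u'<1-M_{j'}(k'+1)\le1-M_j(k)\le u$. Set
$$
V_j=\sum_{k:\,(j,k)\in\E_1}v_k\chi_{U_{j,k}}.
$$
The sum to be estimated equals $\sum_j\int_0^1V_j(u)\,du$.

Let $n_j=\lceil2^{j/2}\rceil$ and $\tau_j=\sum_{0\le i<j}n_i2^{-i}$. Then
$\tau=\sup_j\tau_j<\infty$. Fix $u\in\R$ and consider the points
$$
u_{j,m}=u+\tau_j+m2^{-j},\qquad j\ge0,\quad 0\le m<n_j .
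$$
They increase in the lexicographic order of $(j,m)$. For each $j$, let $K_j$ be the set of all $k$ such that
$U_{j,k}$ contains one of the points $u_{j,m}$. An interval $U_{j,k}$ cannot contain two of them.
Thus $K_j$ has at most $n_j$ elements, and
$$
\sum_{m=0}^{n_j-1}V_j(u_{j,m})=\sum_{k\in K_j}v_k .
$$
By (\ref{order}), $k\le k'$ whenever $k\in K_j$, $k'\in K_{j'}$, and $j<j'$. Remove the least
element from every nonempty $K_j$. The remaining elements of $K_0,K_1,\dots$ form one
strictly increasing sequence. In this sequence the position of an element of $K_j$ is at most
$n_0+\dots+n_j\le cn_j$. Therefore
$$
\sum_{j=0}^\infty\frac1{n_j}\sum_{m=0}^{n_j-1}V_j(u_{j,m})
\le cG(v)+\sup_kv_k\sum_{j=0}^\infty\frac1{n_j}\le c'G(v).
$$
Integrate this inequality over $u\in[-\tau,1]$. Since $0\le u_{j,m}-u\le\tau$, the integral of
$V_j(u_{j,m})$ equals $\int_0^1V_j$. The lemma follows.
\end{proof}

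\section{Weighted estimates in the plane}

For $1<q<\infty$ and $k\in\Z$ denote
$$
a_{k,q}(f)=2^{k/q}\sup_{|h|\le2^{-k}}\|\D_2(h)f\|_{L^q[L^1]} .
$$
We keep track of the dependence on $q$, which will be needed in Section 7.

\begin{teo}\label{Upper}
Let $1<q<\infty$ and $f\in W_1^1(\R^2)$. Then for every nonnegative sequence $v$ with $G(v)<\infty$
\begin{equation}\label{upper}
\sum_{k\in\Z}v_k^{1/q'}a_{k,q}(f)\le
c\,q^2q'\,G(v)^{1/q'}\|D_1f\|_1^{1/q'}\|D_2f\|_1^{1/q},
\end{equation}
where $c$ is an absolute constant.
\end{teo}

\begin{proof}
By (\ref{elem}), each $a_{k,q}$ is a continuous seminorm on $W_1^1(\R^2)$. By Fatou's lemma and
homogeneity, we may assume that $f\in C_0^\infty(\R^2)$ and $\|D_1f\|_1=1/2$.
We may also assume that
\begin{equation}\label{slow}
v_{k+1}\le\tfrac32v_k,\qquad k\in\Z .
\end{equation}
Indeed, the sequence $\tilde v_k=\sum_{m\ge0}(2/3)^mv_{k+m}$ has this property, it majorizes $v$,
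and $G(\tilde v)\le3G(v)$.

Set
$$
\f_k(x)=\sup_{|h|\le2^{-k}}\int_\R|\D_2(h)f(x,y)|\,dy,\qquad
\psi(x)=\int_\R|D_2f(x,y)|\,dy,
$$
and let $\s$ be the probability measure on $\R$ with density $2\int_\R|D_1f(x,y)|\,dy$.
As in \cite[Sections 4 and 5]{K}, we start from the elementary estimates
\begin{equation}\label{two}
\f_k(x)\le2^{-k}\psi(x),\qquad |\f_k(x)-\f_k(x')|\le\s((x,x'))\quad(x<x').
\end{equation}
In particular, $\f_k\le1$. The function $\psi$ is continuous and has compact support, so the sets
$\Omega_l=\{\psi>2^l\}$, $l\in\Z$, are open and bounded. The numbers
$b_l=2^l|\Omega_{l-1}\setminus\Omega_l|$ satisfy
\begin{equation}\label{bl}
\sum_{l\in\Z}b_l\le2\|\psi\|_1=2\|D_2f\|_1 .
\end{equation}

For $j\ge0$ and $k\in\Z$ define
$$
M_j(k)=\sum_I\big(\s(I)-2^{-j}\big)_+ ,
$$
where $I$ runs over the component intervals of $\Omega_{k-j}$. Clearly, $0\le M_j(k)\le1$.
For nonnegative $t_i$ and $\lambda$ we have
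\begin{equation}\label{super}
\sum_i(t_i-\lambda)_+\le\Big(\sum_it_i-\lambda\Big)_+ .
\end{equation}
Hence the sum defining $M_j(k)$ does not decrease when the open set is enlarged. It follows that
$M_j(k)$ is nonincreasing in $k$ and nondecreasing in $j$. Let $\E_s$ be the corresponding
sets from Lemma \ref{Array}.

For $j\ge0$, $k\in\Z$, and $s\in\N$ put
$$
E_{j,k,s}=\{x\in\Omega_{k-j+s-1}\setminus\Omega_{k-j+s}:\ 2^{1-j}<\f_k(x)\le2^{2-j}\}.
$$
By the first inequality in (\ref{two}), for a fixed $k$ these sets cover $\{\f_k>0\}$. We claim that
\begin{equation}\label{claim}
E_{j,k,s}\ne\emptyset\quad\Longrightarrow\quad(j,k)\in\E_s .
\end{equation}
Let $x\in E_{j,k,s}$, and let $(a,b)$ be the component of $\Omega_{k-j}$ which contains $x$.
At the points $a$ and $b$ we have $\psi\le2^{k-j}$, and so $\f_k\le2^{-j}$. Since
$\f_k(x)>2^{1-j}$, the second inequality in (\ref{two}) gives
$$
\s((a,x))\ge2^{-j},\qquad\s((x,b))\ge2^{-j}.
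$$
The interval $(a,b)$ contributes $\s((a,b))-2^{-j}$ to $M_j(k)$. On the other hand,
$x\notin\Omega_{k+s-j}$. Thus every component of $\Omega_{k+s-j}$ contained in $(a,b)$ lies either in
$(a,x)$ or in $(x,b)$. By (\ref{super}), these components contribute at most
$\s((a,b))-2\cdot2^{-j}$ to $M_j(k+s)$. Inside any other component of $\Omega_{k-j}$ the contribution
does not increase, again by (\ref{super}). This proves (\ref{claim}).

Write $l=k-j$. Then $|E_{j,k,s}|\le2^{-l-s}b_{l+s}$, and hence
$$
2^{k/q}\|\f_k\chi_{E_{j,k,s}}\|_q\le4\cdot2^{-j/q'}2^{-s/q}b_{l+s}^{1/q}.
$$
Since $a_{k,q}(f)\le2^{k/q}\|\f_k\|_q$, the triangle inequality and (\ref{claim}) yield
$$
\sum_{k\in\Z}v_k^{1/q'}a_{k,q}(f)\le4\sum_{s=1}^\infty2^{-s/q}\sum_{l\in\Z}b_{l+s}^{1/q}
\sum_{j:\,(j,l+j)\in\E_s}(2^{-j}v_{l+j})^{1/q'} .
$$
By (\ref{slow}), $2^{-j-1}v_{l+j+1}\le\frac34\,2^{-j}v_{l+j}$. Thus the interior sum, when it is not
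empty, is at most $cq'$ times its first term. We apply H\"older's inequality in $l$, and then
(\ref{bl}) and Lemma \ref{Array}. This gives
$$
\begin{aligned}
\sum_{k\in\Z}v_k^{1/q'}a_{k,q}(f)
&\le cq'\sum_{s=1}^\infty2^{-s/q}\Big(\sum_{l\in\Z}b_l\Big)^{1/q}
\Big(\sum_{(j,k)\in\E_s}2^{-j}v_k\Big)^{1/q'}\\
&\le c'q'\|D_2f\|_1^{1/q}G(v)^{1/q'}\sum_{s=1}^\infty s2^{-s/q}.
\end{aligned}
$$
The last sum does not exceed $cq^2$, and we obtain (\ref{upper}).
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{Main}]
Let $v_k=w_k^{q'}$; we may assume that $G(v)<\infty$. Choose $1<q_0<q<q_1<\infty$ with
$1/q_0+1/q_1=2/q$. Then also $1/q_0'+1/q_1'=2/q'$. By (\ref{lorentz}), the left-hand side of
(\ref{main1}) is at most
$$
c\sum_{k\in\Z}\big(v_k^{1/q_0'}a_{k,q_0}(f)\big)^{1/2}\big(v_k^{1/q_1'}a_{k,q_1}(f)\big)^{1/2}.
$$
By the Cauchy--Schwarz inequality and Theorem \ref{Upper}, this is bounded by
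$cG(v)^{1/q'}\|D_1f\|_1^{1/q'}\|D_2f\|_1^{1/q}$. Hence $C(\mu)\le cG(v)^{1/q'}$.
\end{proof}

\section{Lower estimates}

We regard $\N$ as a binary tree in which the children of $i$ are $2i$ and $2i+1$. Our examples
are obtained from sets whose boundary has a separate frequency of oscillation for each vertex.

Let $1\le k_1<\dots<k_N$ be integers, and let $\d_1,\dots,\d_N$ be positive numbers such that
\begin{equation}\label{child}
\d_j\le\d_i/4\qquad\text{whenever $j\le N$ is a child of $i$.}
\end{equation}
Put $A_1=[0,1)$ and $x_1=0$. Suppose that $i\le N$ and that $A_i$ is a union of dyadic intervals of length
$2^{1-k_i}$. Let $A_{2i}$ be the union of their left halves and $A_{2i+1}$ the union of their right
halves. Set $x_{2i}=x_i+\d_i$ and $x_{2i+1}=x_i$. Since the $k_i$ strictly increase, this defines
$A_i$ and $x_i$ for all $i\le2N+1$. We have
$$
|A_i|=2^{-\lfloor\log_2i\rfloor},\qquad 1/i\le|A_i|\le2/i .
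$$
Define
\begin{equation}\label{F}
F(x,y)=\sum_{i=1}^N\chi_{[x_i,x_i+\d_i)}(x)\chi_{A_{2i}}(y),\qquad
g(y)=\sum_{i=1}^N\d_i\chi_{A_{2i}}(y).
\end{equation}
For a fixed $y$, the indices $i$ with $y\in A_{2i}$ lie on one branch of the tree, and the
corresponding intervals $[x_i,x_i+\d_i)$ form a partition of $[0,g(y))$. Thus $F$ is the
characteristic function of the set $\{0\le x<g(y)\}$. Each horizontal section of this set is an
interval, and $A_{2i}$ consists of $2^{k_i-1}|A_i|$ intervals. Hence the total variations of
the distributional derivatives of $F$ satisfy
\begin{equation}\label{variation}
\|D_1F\|\le2,\qquad\|D_2F\|\le\sum_{i=1}^N2^{k_i}\d_i|A_i| .
\end{equation}
The essential point is that the first bound does not depend on the depth of the tree.

Fix a smooth function $\rho\ge0$ supported in $[-1,1]^2$ with integral 1, and let
$\rho_\e=\e^{-2}\rho(\cdot/\e)$.

\begin{lem}\label{Tree}
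Let $\e=\frac18\min(\d_1,\dots,\d_N,2^{-k_N})$ and $f=F*\rho_\e$. Then $f\in C_0^\infty(\R^2)$,
$0\le f\le1$,
$$
\|D_1f\|_1\le2,\qquad\|D_2f\|_1\le2\sum_{i=1}^N\frac{2^{k_i}\d_i}{i},\qquad
\|\nabla f\|_\infty\le\frac c\e .
$$
Moreover, for $1<q<\infty$, $1\le i\le N$, and $2^{-k_i-1}<h\le2^{-k_i}$
\begin{equation}\label{tree}
h^{-1/q}\|\D_2(h)f\|_{L^{q,\infty}[L^1]}\ge\frac{(2^{k_i}\d_i)^{1/q}}{32\,i}.
\end{equation}
\end{lem}

\begin{proof}
In view of (\ref{variation}), only (\ref{tree}) needs a proof. Let $y\in A_i$. In the sum for $g(y)$,
the ancestors of $i$ contribute $x_i$. The descendants of $i$ contribute at most $\d_i/3$, by
(\ref{child}). All other terms, except possibly the $i$th one, vanish. Therefore
$$
F(x,y)=\chi_{A_{2i}}(y)\qquad\text{if}\quad y\in A_i,\quad x_i+\d_i/3<x<x_i+\d_i .
$$
Let $x_i+\d_i/2<x<x_i+3\d_i/4$, and let $z$ be the midpoint of one of the dyadic intervals of length
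$2^{1-k_i}$ which form $A_i$. If $z-h+\e<y<z-\e$, then $f(x,y)=1$ and $f(x,y+h)=0$. There are
$2^{k_i-1}|A_i|$ such midpoints, and $h-2\e\ge2^{-k_i-2}$. Thus
$$
\int_\R|\D_2(h)f(x,y)|\,dy\ge\frac{|A_i|}{8}\ge\frac1{8i}
$$
for all $x$ in an interval of length $\d_i/4$. This implies (\ref{tree}).
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{Main}]
Let $v_k=w_k^{q'}$. Fix $k_1<\dots<k_N$ and set $S=\sum_{i=1}^Nv_{k_i}/i$. We have to show that
$C(\mu)\ge cS^{1/q'}$. Deleting the indices with $v_{k_i}=0$ does not decrease $S$, so we assume that
all $v_{k_i}$ are positive. The dilation $f\mapsto2^mf(2^m\,\cdot)$ preserves $\|\nabla f\|_1$ and
replaces $h$ by $2^mh$ in the integrand of (\ref{main1}). Hence we may also assume that $k_1\ge1$. Put
$$
\d_i=\sum_{j=i}^N(j/i)^2\,2^{-k_j}v_{k_j}.
$$
The numbers $i^2\d_i$ decrease, which gives (\ref{child}). Also, $2^{k_i}\d_i\ge v_{k_i}$.
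For $i\le j$ we have $k_j-k_i\ge j-i$ and $j/i\le1+j-i$. Therefore
$$
\sum_{i=1}^N\frac{2^{k_i}\d_i}{i}\le\sum_{j=1}^N\frac{v_{k_j}}{j}\sum_{i=1}^j(j/i)^32^{i-j}\le cS .
$$
The function $f$ of Lemma \ref{Tree} thus satisfies $\|D_1f\|_1\le2$ and $\|D_2f\|_1\le cS$.
By (\ref{tree}), the left-hand side of (\ref{main1}) for this function is at least
$$
c\sum_{i=1}^Nv_{k_i}^{1/q'}\,\frac{v_{k_i}^{1/q}}{i}=cS .
$$
Now take $\tilde f(x,y)=f(Sx,y)$. Then $\|\nabla\tilde f\|_1\le c$, while the left-hand side of
(\ref{main1}) is multiplied by $S^{-1/q}$. Hence $C(\mu)\ge cS^{1/q'}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Logs}]
Let $v_k=w_k^{q'}$ and $\beta=\gamma q'$. Statement (i) follows from (\ref{harmonic}).

In case (ii), $v_k\asymp(\log k)^{-\beta}$ for $k\ge4$, and $v_k=0$ otherwise. Hence
$G(v)\asymp\sum_{i\ge1}i^{-1}(\log(i+3))^{-\beta}$, which is finite exactly when $\beta>1$.

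In case (iii), $v_k\asymp(\log|k|)^{-\beta}$ for $k\le-5$, and $v_k=0$ otherwise. The indices
$-N-4,\dots,-5$ give $G(v)\ge c(\log N)^{1-\beta}$ for $N\ge2$, so that $\beta\ge1$ is necessary.
Conversely, if $k_1<\dots<k_N\le-5$, then $|k_i|\ge N-i+5$. For $\beta\ge1$ we get
$$
\sum_{i=1}^N\frac{v_{k_i}}{i}\le\frac{c}{\log(N/2+5)}\sum_{i\le N/2}\frac1i
+c\sum_{N/2<i\le N}\frac1i\le c'.
$$
Thus $G(v)<\infty$.
\end{proof}

The following functions will be used twice. Here and in Section 6, $N_m=2^{2^m}$.

\begin{lem}\label{Blocks}
There are functions $f_m\in C_0^\infty(Q)$, $m\ge0$, with disjoint supports, such that
$$
0\le f_m\le1,\qquad\|\nabla f_m\|_1\le c,\qquad\|\nabla f_m\|_\infty\le c\,2^{5N_m},
$$
and the following holds. If $\lambda_m\ge0$, $\sum\lambda_m<\infty$, and $f=\sum\lambda_mf_m$,
then for all $1<q<\infty$
\begin{equation}\label{blocks}
\int_0^1h^{-1/q}\|\D_2(h)f\|_{L^{q,\infty}[L^1]}\frac{dh}{h}\ge c'\sum_{m=0}^\infty2^{m/q'}\lambda_m ,
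\qquad c'>0.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{Tree} with
$$
N=N_m,\qquad k_i=2N_m+2i,\qquad\d_i=2^{-m-k_i}.
$$
We have $\sum_{i\le N}1/i\asymp2^m$ and $\e=2^{-3-m-4N_m}$, so the resulting function obeys the required
upper bounds. It is supported in a rectangle of width $2\d_1\le2^{-m-5}$ and height $1+2\e$.
Let $f_m$ be obtained from it by the substitution $y\mapsto2y$ and a translation. We choose the
translations so that the supports lie in $Q$ and have disjoint projections onto the $x$-axis.

Let $H_m=\bigcup_{i}(2^{-k_i-2},2^{-k_i-1}]$. By (\ref{tree}),
$$
\int_{H_m}h^{-1/q}\|\D_2(h)f_m\|_{L^{q,\infty}[L^1]}\frac{dh}{h}
\ge c\,2^{-m/q}\sum_{i=1}^{N_m}\frac1i\ge c'2^{m/q'}.
$$
Since $2N_m<k_i\le4N_m\le2N_{m+1}$, the sets $H_m$ are disjoint. Since the projections are
disjoint, $|\D_2(h)f|\ge\lambda_m|\D_2(h)f_m|$. This gives (\ref{blocks}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counter}]
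The series $f=\sum_{m\ge0}(m+1)^{-2}f_m$ converges uniformly and in $W_1^1(\R^2)$.
For this function the right-hand side of (\ref{blocks}) is infinite for every $q>1$.
\end{proof}

\section{Embeddings of the spaces $W_p^1(\R^n)$}

\begin{proof}[Proof of Theorem \ref{Range}]
Fix the direction $j$. We begin with the necessity. Take $u\in C_0^\infty(\R^n)$, $u\ne0$, and let
$$
f(x)=\sum_{i=1}^N2^{i(n/p-1)}u(2^i(x-z_i)).
$$
Choose the points $z_i$ so that the supports of the terms have disjoint projections onto the
hyperplane $x_j=0$. Then $\|\nabla f\|_p=cN^{1/p}$. By scaling, the $i$th term alone gives
$$
h^{-\a}\|\D_j(h)f\|_{L^{q,\nu}[L^r]_j}\ge c>0,\qquad 2^{-i-1}\le h\le2^{-i}.
$$
Thus (\ref{range}) implies $N^{1/\t}\le cN^{1/p}$ for all $N$, that is, $\t\ge p$. If $n=2$ and
$p=r=1$, then $\a=1/q$, and the value $\t=1$ is excluded by Theorem \ref{Counter}.

We pass to the sufficiency. The exponent $\a$ is an affine function of $1/q$, and the admissible
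values of $q$ form an open interval. By (\ref{lorentz}) and the Cauchy--Schwarz inequality, it is enough to
consider $\nu=q$. Set $V=L^q[L^r]_j$ and $\omega(\d)=\sup_{|h|\le\d}\|\D_j(h)f\|_V$. We have
$$
\omega(\d)\le\frac3\d\int_0^\d\|\D_j(h)f\|_V\,dh
$$
(see \cite[Section 2]{K}). Together with Hardy's inequality, this shows that for $\t\ge1$ the $j$th
term in (\ref{range}) is equivalent to the $l^\t$-norm of the sequence
$\{2^{k\a}\omega(2^{-k})\}_{k\in\Z}$.

Let $n=2$ and $p=r=1$. By symmetry, we assume that $j=2$. Then this sequence is $\{a_{k,q}(f)\}$.
By Theorem \ref{Upper} and (\ref{harmonic}), the sum of any $N$ of its terms is at most
$c(1+\log N)^{1/q'}\|\nabla f\|_1$. Hence the $N$th term of its nonincreasing rearrangement is at most
$$
cN^{-1}(1+\log N)^{1/q'}\|\nabla f\|_1 .
$$
This implies (\ref{range}) for every $\t>1$.

In the remaining cases it suffices to take $\t=p$, since $l^p\subset l^\t$. If $r=p$, we apply
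Theorem \ref{Kol} and the embedding $L^{q,p}\subset L^q$. Let $r>p$. Choose $p<t<\min(q,r)$ and set
$s=1-n(1/p-1/t)$; then $\a<s<1$. Let $f=\sum_{l\in\Z}P_lf$ be a smooth Littlewood--Paley
decomposition. By the standard description of Besov seminorms, (\ref{classical}) means that
$$
\Big(\sum_{l\in\Z}\big(2^{ls}\|P_lf\|_t\big)^p\Big)^{1/p}\le c\|\nabla f\|_p .
$$
We have $P_lf=P_lf*\kappa_l$, where $\kappa_l=2^{ln}\kappa(2^l\,\cdot)$ and $\kappa$ is a fixed Schwartz
function. Note that $s-\a=(n-1)(1/t-1/q)+1/t-1/r$. Young's inequality for mixed norms
\cite{BP}, applied to $P_lf*\D_j(h)\kappa_l$, gives
$$
\|\D_j(h)P_lf\|_V\le c\min(1,2^l|h|)\,2^{l(s-\a)}\|P_lf\|_t .
$$
Consequently,
$$
2^{k\a}\omega(2^{-k})\le c\sum_{l\in\Z}2^{(k-l)\a}\min(1,2^{l-k})\,2^{ls}\|P_lf\|_t .
$$
Since $0<\a<1$, the right-hand side is a convolution with a summable sequence. Taking $l^p$-norms, we
obtain (\ref{range}).
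\end{proof}

\section{The optimal rearrangement invariant domain}

Observe that $B_q$ satisfies the triangle inequality, since $\|\cdot\|_{q,1}$ is a norm.

\begin{lem}\label{Lip}
Let $N\ge2$. Let $u$ be a Lipschitz function supported in $[-1,2]^2$ such that
$\|\nabla u\|_1\le1$ and $\|\nabla u\|_\infty\le2^N$. Then $B_q(u)\le c(\log N)^{1/q'}$.
\end{lem}

\begin{proof}
By the condition on the support and by (\ref{elem}),
$$
\|\D_2(h)u\|_{L^{q,1}[L^1]}\le c\|\D_2(h)u\|_{L^\infty[L^1]}\le c'\min(1,2^Nh).
$$
Let $a=2^{-2q'N}$. The last estimate shows that the intervals $(0,a]$ and $[1,\infty)$ contribute
at most a constant to $B_q(u)$. On $(a,1)$ we apply Corollary \ref{Logs}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Domain}]
Let $f\in W_1^1(\R^2)$ vanish outside $Q$. Set
$$
K(t)=\int_0^t\big(f^*(u)+|\nabla f|^*(u)\big)\,du .
$$
By the theorem of DeVore and Scherer \cite{DS} (see also \cite[Ch. 5]{BS}), for every $t>0$ there is
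a function $g\in W_\infty^1(\R^2)$ such that
$$
\|f-g\|_{W_1^1}+t\|g\|_{W_\infty^1}\le cK(t).
$$
Multiplying $g$ by a fixed smooth cutoff function equal to 1 on $Q$, we may assume that $g$ is supported in
$[-1,2]^2$. Let $g_m$ correspond to $t=t_m=2^{-N_m}$, $m\ge0$. Then
$$
\|\nabla(g_{m+1}-g_m)\|_1\le cK(t_m),\qquad
\|\nabla(g_{m+1}-g_m)\|_\infty\le c\,2^{N_{m+1}}K(t_m).
$$
By Lemma \ref{Lip}, $B_q(g_{m+1}-g_m)\le c\,2^{m/q'}K(t_m)$. Similarly, $B_q(g_0)\le cK(1)$.
The functions $g_m$ tend to $f$ in $W_1^1$, and hence in $L^{q,1}[L^1]$, by (\ref{lorentz}) and
(\ref{elem}). Fatou's lemma gives
$$
B_q(f)\le cK(1)+c\sum_{m=0}^\infty2^{m/q'}K(t_m).
$$
For $0<t<1$ we have $\sum_{m:\,t_m>t}2^{m/q'}\le c(\log\log(16/t))^{1/q'}$. Therefore
$B_q(f)\le c(\|f\|_{\Lambda_q}+\|\nabla f\|_{\Lambda_q})$. By the Sobolev inequality,
$\|f\|_{\Lambda_q}\le c\|f\|_2\le c'\|\nabla f\|_1$. This proves (\ref{domain}).

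Now let $X$ be as in the second part of the theorem, and let $g\in X$. Set
$$
\tau_m=2^{-5N_m},\qquad\lambda_m=\int_{\tau_{m+1}}^{\tau_m}g^*(t)\,dt,\qquad
f=\sum_{m=0}^M\lambda_mf_m ,
$$
where $f_m$ are the functions of Lemma \ref{Blocks}. Fix $0<t\le1$. The sum of the terms with
$\tau_m\le t$ has gradient of $L^1$-norm at most $c\int_0^tg^*(u)\,du$. The terms with $\tau_m>t$
have disjoint supports, and their gradients are bounded by
$$
c\lambda_m/\tau_m\le cg^{**}(\tau_m)\le cg^{**}(t).
$$
It follows that $|\nabla f|^{**}(t)\le cg^{**}(t)$ for $0<t\le1$. By the
Hardy--Littlewood--P\'olya principle \cite[Ch. 2, Section 4]{BS}, $\|\nabla f\|_X\le c\|g\|_X$.
Using (\ref{blocks}) and the assumption on $X$, we get
$$
\sum_{m=0}^M2^{m/q'}\lambda_m\le cB_q(f)\le c'\|g\|_X
$$
for all $M$. On $(\tau_{m+1},\tau_m)$ we have $\log\log(16/t)\le c\,2^m$. The interval $(\tau_0,1)$
contributes at most $c\|g\|_1\le c'\|g\|_X$ to the norm of $g$ in $\Lambda_q$. Thus
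$\|g\|_{\Lambda_q}\le c\|g\|_X$.
\end{proof}

\section{Estimates of Fourier transforms on squares}

We use the normalization
$$
\widehat f(\xi,\eta)=\int_{\R^2}f(x,y)e^{-2\pi\mathrm{i}(x\xi+y\eta)}\,dx\,dy .
$$

\begin{proof}[Proof of Theorem \ref{Fourier}]
For the upper estimate we pass to differences by means of the Hausdorff--Young inequality, following
\cite[Section 6]{K}, and then optimize in $q$. Let $1<q\le2$, $2^k\le|\eta|\le2^{k+1}$, and
$h=1/(2|\eta|)$. Then $-2\widehat f(\cdot,\eta)$ is the Fourier transform of the function
$$
x\mapsto\int_\R\D_2(h)f(x,y)e^{-2\pi\mathrm{i}y\eta}\,dy .
$$
Hence $2\|\widehat f(\cdot,\eta)\|_{q'}\le\|\D_2(h)f\|_{L^q[L^1]}$, and H\"older's inequality gives
$\Phi_k(f)\le a_{k,q}(f)$. By Theorem \ref{Upper} and (\ref{harmonic}),
$$
C_N\le cq'(1+\log N)^{1/q'}
$$
with an absolute constant $c$. Taking $q'=2+\log\log N$, we get $C_N\le c\log\log N$.

For the lower estimate, let $K\ge6$ be an integer and $J=2^K$. Consider the function $F$ defined by
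(\ref{F}) with
$$
k_i=Ki,\qquad\d_i=2^{-K-k_i},\qquad 1\le i<2^J .
$$
We have $\sum_{i<2^J}|A_i|=J$. By (\ref{variation}), $\|D_1F\|\le2$ and $\|D_2F\|\le1$.

Fix $i<2^J$ and an integer $0\le s\le K-6$. Set
$$
k=k_i+s,\qquad m=2^{s+1}+1,\qquad\eta=m2^{k_i-1}\in[2^k,2^{k+1}],
$$
and let $|\xi|\le2^k$. We estimate the terms of the sum
$$
\widehat F(\xi,\eta)=\sum_{1\le j<2^J}\widehat{\chi}_{[x_j,x_j+\d_j)}(\xi)\,\widehat{\chi}_{A_{2j}}(\eta).
$$
If $j<i$, then $A_{2j}$ is a union of intervals of length $2^{1-k_i}=m/\eta$, and the $j$th term
vanishes. Let $j=i$. Since $m$ is odd, each of the $2^{k_i-1}|A_i|$ intervals of $A_{2i}$ contributes
$1/(\pi\mathrm{i}\eta)$ to $\widehat\chi_{A_{2i}}(\eta)$. Also, $|\xi|\d_i\le1/2$. Thus the modulus of
the $i$th term is at least
$$
\frac{2\d_i}{\pi}\cdot\frac{|A_i|}{\pi m}\ge2^{-s-5}\d_i|A_i| .
$$
Finally, the moduli of the terms with $j>i$ add up to at most
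$$
\frac{|A_i|}{2}\sum_{j>i}\d_j\le2^{-K}\d_i|A_i|\le2^{-s-6}\d_i|A_i| .
$$
It follows that
$$
\Phi_{k_i+s}(F)\ge2^{k+1}\,2^{-s-6}\d_i|A_i|=2^{-K-5}|A_i| .
$$
The indices $k_i+s$ are distinct and do not exceed $K2^J$. Summing over $i$ and $s$, we obtain
$$
\sum_{k=1}^{K2^J}\Phi_k(F)\ge\frac{K-5}{32}.
$$
The functions $F*\rho_\e$ belong to $C_0^\infty(\R^2)$ and satisfy $\|\nabla(F*\rho_\e)\|_1\le3$.
Their Fourier transforms converge uniformly to $\widehat F$ as $\e\to0$. Hence
$C_N\ge(K-5)/96$ whenever $K2^{2^K}\le N$. The largest such $K$ is of order $\log\log N$, which proves
the lower estimate for large $N$. For the remaining values of $N$ it follows from $C_N\ge C_{16}>0$.
\end{proof}

\end{document}
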